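\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title{All joint limits of the principal spectrum point of a nonlocal dispersal cooperative system in a fluctuating environment, with application to a two-stage population model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all limit points of the principal spectrum point $\lambda_p$ of a nonlocal dispersal cooperative system when its dispersal rates $\mu_1,\dots,\mu_l$ and the frequency $\omega$ of the environment vary independently. The coefficients may be periodic, almost periodic or stationary ergodic in time. We assume neither symmetry of the kernels, nor irreducibility of the reaction matrix, nor existence of a principal eigenvalue. If $\omega$ stays away from zero, the limit is the principal spectrum point of a reduced system. If $\omega\to0$, it is governed by an optimal switching problem in which a move of stage $i$ costs $\lim\omega\ln^+(1/\mu_i)$. This problem has a lower and an upper value, and the possible limits are exactly the numbers between them. The two values agree if the environment is periodic, if the matrix is irreducible, or if the costs are finite. They differ for a smooth quasi-periodic juvenile--adult model.
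\end{abstract}

\noindent{\bf Key words.} Nonlocal dispersal, stage-structured model, principal spectrum point, ergodic environment, joint limit

\smallskip
\noindent{\bf AMS subject classifications.} 45C05, 47A10, 37H15, 92D40

\section{Introduction}

The life stages of a species often move at very different rates, and the passage from one stage to the next may be confined to certain places and seasons. Onyido, Salako, Uba and Udeani \cite{OSUU} studied a juvenile--adult model with nonlocal dispersal in a temporally constant environment. Its linearization at the trivial state has the reaction matrix
\begin{equation}\label{two}
A=\begin{pmatrix}-(\mathsf a+\mathsf s)&\mathsf r\\ \mathsf s&-\mathsf e\end{pmatrix},
\end{equation}
where $\mathsf r,\mathsf s\ge0$ are the reproduction and maturation rates and $\mathsf a,\mathsf e\ge0$ are death rates. Persistence in that model is decided by the sign of the principal spectrum point $\lambda_p$. For a common positive symmetric kernel, \cite[Theorems 2.2--2.5]{OSUU} give the limits of $\lambda_p$ when one or both dispersal rates tend to zero or infinity.

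Here we consider any number $l$ of stages in a fluctuating environment:
\begin{equation}\label{model}
\partial_tu_i=\mu_i\int_\Omega\kappa_i(x,y,h\cdot\omega t)\big(u_i(t,y)-u_i(t,x)\big)dy+\sum_{j=1}^la_{ij}(x,h\cdot\omega t)u_j,\quad x\in D,\ 1\le i\le l.
\end{equation}
The habitat $\Omega\subset\RR^d$ is open, bounded and connected, and $D=\overline\Omega$. The environment is a continuous flow $(h,\tau)\mapsto h\cdot\tau$ on a compact metric space $H$, with an ergodic invariant probability measure $\PP$. The number $\omega>0$ is its frequency. Constant environments correspond to a one-point space $H$. We call the environment \emph{periodic} if $H=\RR/\ZZ$ and $h\cdot\tau=h+\tau$. For almost periodic coefficients, $H$ is their hull. Our hypotheses are the following.

\medskip
\noindent{\bf (H1)} Each $\kappa_i$ is continuous and nonnegative on $D\times D\times H$, and $\kappa_i(x,x,h)>0$.

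\medskip
\noindent{\bf (H2)} $A=(a_{ij})$ is continuous on $D\times H$, and $a_{ij}\ge0$ for $i\ne j$.

\medskip
Several limits are known beyond \cite{OSUU}. For autonomous irreducible systems with nonsymmetric kernels, Zhang \cite{Z} treated small rates, and large rates with some stages possibly immobile. For periodic systems, Wang and Zhang \cite{WZ} characterized $\lambda_p$ as a generalized principal eigenvalue. Feng, Li, Ruan and Xin \cite{FLRX} obtained limits in the rates and in the frequency for irreducible systems having a principal eigenvalue, including a limit in which both are large. Wu, Li, Sun and Vo \cite{WLSV} allowed time-dependent kernels and removed the eigenvalue assumption from several limits. Their low-frequency limit requires irreducibility, positive limiting rates, differentiability in time and principal eigenvalues for the frozen operators.

For cooperative ordinary differential systems, the slow and fast limits under irreducibility are in Bena\"im, Lobry, Sari and Strickler \cite{BLSS1}. The usual slow formula, which averages the frozen spectral bounds, can fail for reducible matrices \cite{MSS}; see also \cite{BLSS2}. In patch models the limits of slow dispersal and slow fluctuation do not commute, which underlies dispersal-induced growth \cite{Ka}. Lower bounds for the growth rate in terms of circuits through a seasonal network were given in \cite{BLSS3}. For scalar local diffusion, Liu and Lou \cite{LL} described the joint limit of small diffusion and low frequency by a Hamilton--Jacobi equation.

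Our goal is to find \emph{every} limit point of $\lambda_p$ under {\bf (H1)} and {\bf (H2)} alone. This is done in Theorem \ref{T2}. Some rates may tend to zero, others to positive numbers and the rest to infinity, at unrelated speeds, while the frequency has any limit in $[0,\infty]$. The main difficulty is the case $\omega\to0$ without irreducibility. This case is natural for \eqref{two}, which is reducible wherever $\mathsf r\mathsf s=0$. We deal only with the linear problem, and do not extend the results of \cite{OSUU} on steady states.

The proofs use Doeblin's mixing argument, Kingman's observation \cite{Ki} that diagonal entries of positive products are supermultiplicative, the first-entrance and last-exit decomposition of Markov chains, and the logarithmic scaling of large deviation theory \cite{FW}. The itineraries defined below are continuum relatives of the circuits in \cite{BLSS3}. The key estimate is Lemma \ref{loop}, whose constants do not deteriorate when coupling coefficients approach zero.

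Section \ref{S2} states the results and Section \ref{S3} contains preliminary lemmas. The proofs occupy Sections \ref{S4}--\ref{S6}.

\section{Notations, Definitions and Main Results}\label{S2}

\subsection{Notations and Definitions}

We write $\EE$ for integration with respect to $\PP$, and $\alpha=\max_{x,h,i}\sum_j|a_{ij}(x,h)|$. A \emph{state} is a pair $z=(x,i)\in S:=D\times\{1,\dots,l\}$. Let $X$ be the space of bounded Borel functions on $S$ with the supremum norm, and write $u_i(x)=u(x,i)$. The indicator of $E\subset S$ is $\one_E$, and $\one=\one_S$, $e_i=\one_{D\times\{i\}}$. The spectral bound of a bounded operator $L$ is denoted by $\lambda_p(L)$. Set
\[
\cK_i(h)v(x)=\int_\Omega\kappa_i(x,y,h)(v(y)-v(x))dy,\qquad K_i(x,h)=\int_\Omega\kappa_i(x,y,h)dy.
\]

For $\rho\in(0,\infty]$, let $Q_i^\rho(\sigma;h)$ be the solution operator, from time $0$ to time $\sigma$, of
\[
\partial_\sigma v=\cK_i\big(h\cdot(\sigma/\rho)\big)v,
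\]
where $\sigma/\infty=0$. Put $Q_i^0(\sigma;h)=e^{\sigma\EE\cK_i}$. By Lemma \ref{mix}, as $\sigma\to\infty$ the function $Q_i^\rho(\sigma;h)v$ tends to a constant
\[
\pi_i^\rho(h)v=\int_\Omega p_i^\rho(y,h)v(y)dy,
\]
where $p_i^\rho(\cdot,h)$ is a probability density. If $\kappa_i$ is symmetric in $(x,y)$, then $p_i^\rho=1/|\Omega|$. If $\kappa_i$ is independent of $h$, then $p_i^\rho$ is independent of $\rho$ and $h$.

Given $\mu\in[0,\infty]^l$, we split the stages into
\[
Z=\{i:\mu_i=0\},\qquad G=\{i:0<\mu_i<\infty\},\qquad F=\{i:\mu_i=\infty\},
\]
and let $X_F=\{u\in X: u_i\text{ is constant for }i\in F\}$. For $\rho\in[0,\infty]^l$ define the \emph{reduced operator} on $X_F$ by
\begin{equation}\label{red}
(L_{\mu,\rho}(h)u)_i=\begin{cases}\mu_i\cK_i(h)u_i+(A(\cdot,h)u)_i,&i\notin F,\\[1mm] \pi_i^{\rho_i}(h)(A(\cdot,h)u)_i,&i\in F.\end{cases}
\end{equation}
We write $L_\mu$ when all $\rho_i=\infty$. For $0\le\omega<\infty$, let $U^{\mu,\omega}(t,s;h)$ be the evolution operator of $u'=L_\mu(h\cdot\omega t)u$. For finite rates this equation is \eqref{model}. We often omit $h$.

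\begin{definition}[Principal Spectrum Point]
For $\mu\in[0,\infty]^l$ and $0<\omega<\infty$,
\begin{equation}\label{lp}
\lambda_p(\mu,\omega):=\inf_{t>0}\frac1t\,\EE\ln\|U^{\mu,\omega}(t,0)\|=\lim_{t\to\infty}\frac1t\ln\|U^{\mu,\omega}(t,0;h)\|\quad\text{for a.e. }h.
\end{equation}
\end{definition}

The equality is Kingman's theorem. By positivity $\|U^{\mu,\omega}(t,0)\|=\|U^{\mu,\omega}(t,0)\one\|$, so restricting to continuous functions does not change $\lambda_p$. In a constant environment $\lambda_p(\mu,\omega)=\lambda_p(L_\mu)$, as in \cite{OSUU}. In a periodic one it is $\omega$ times the logarithm of the spectral radius of the period map.

For a positive operator $B$ and a nonempty Borel set $E\subset S$, put $m_E(B)=\inf_EB\one_E$. Then $m_E(B)\le\|B\|$ and $m_E(BB')\ge m_E(B)m_E(B')$. For $z=(x,i)$ set
\[
E_z=\{z\}\ \text{ if }i\in Z,\qquad E_z=D\times\{i\}\ \text{ if }i\notin Z,\qquad m_z=m_{E_z}.
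\]
The \emph{return rate} of the state $z$ in the frozen environment $h$ is
\begin{equation}\label{g}
g(z,h)=\sup_{t>0}\frac1t\ln m_z\big(e^{tL_\mu(h)}\big).
\end{equation}
For instance, if $\mu=0$, then $g((x,i),h)$ is the maximal eigenvalue of the irreducible diagonal block of $A(x,h)$ that contains the index $i$.

\begin{definition}[Itinerary]
Fix $\mu$, $h$, and $\theta\in[0,\infty]^l$ with $\theta_i=0$ for $i\notin Z$. An \emph{itinerary} on $[\tau',\tau]$ consists of times $\tau'=\tau_0\le\dots\le\tau_{k+1}=\tau$ and states $z_0,\dots,z_k$, $k\ge0$, such that each step $z_{\nu-1}\to z_\nu$ is one of the following:
\begin{itemize}
\item a \emph{stage change} $(x,j)\to(x,i)$ with $i\ne j$ and $a_{ij}(x,h\cdot\tau_\nu)>0$, which costs nothing;
\item a \emph{move} $(y,i)\to(x,i)$ with $\kappa_i(x,y,h\cdot\tau_\nu)>0$ and $\theta_i<\infty$, which costs $\theta_i$.
\end{itemize}
Its \emph{payoff} is $\sum_{\nu=0}^k\int_{\tau_\nu}^{\tau_{\nu+1}}g(z_\nu,h\cdot\sigma)d\sigma$ minus the total cost.
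\end{definition}

Let $W^\theta(\tau;h)$ be the supremum of the payoffs of all itineraries on $[0,\tau]$. Let $W_z^\theta(\tau;h)$ be the supremum over those that start and end at $z$. The \emph{lower} and \emph{upper values} are
\begin{equation}\label{V}
V_*(\mu,\theta)=\sup_{z\in S}\,\sup_{\tau>0}\frac{\EE W_z^\theta(\tau)}\tau,\qquad V^*(\mu,\theta)=\inf_{\tau>0}\frac{\EE W^\theta(\tau)}\tau.
\end{equation}
When they agree, we write $V(\mu,\theta)$.

\subsection{Main Results}

\subsubsection{Characterization of $\lambda_p$ by returns}

Formula \eqref{lp} expresses $\lambda_p$ as an infimum of finite-time quantities. Our first result expresses it as a supremum. It plays the part that the generalized principal eigenvalues play in \cite{OSUU}.

\begin{theorem}\label{T1}
For every $\mu\in[0,\infty]^l$ and $0<\omega<\infty$,
\[
\lambda_p(\mu,\omega)=\sup_{z\in S}\,\sup_{t>0}\frac1t\,\EE\ln m_z\big(U^{\mu,\omega}(t,0)\big).
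\]
Likewise, $\lambda_p(L)=\sup_z\sup_{t>0}t^{-1}\ln m_z(e^{tL})$ for $L=L_\mu(h)$ and for $L=\EE L_{\mu,\rho}$.
\end{theorem}

\subsubsection{Asymptotic limits of $\lambda_p$ with respect to $\mu$ and $\omega$}

Consider a sequence $(\mu^n,\omega^n)\in(0,\infty)^{l+1}$ such that, in $[0,\infty]$ and for every $i$,
\begin{equation}\label{seq}
\omega^n\to\omega,\qquad\mu_i^n\to\mu_i,\qquad\frac{\mu_i^n}{\omega^n}\to\rho_i,\qquad\omega^n\ln^+\frac1{\mu_i^n}\to\theta_i.
\end{equation}
Every sequence has a subsequence of this kind. Hence our main theorem describes all limit points of $\lambda_p$.

\begin{theorem}\label{T2}
Assume {\bf (H1)}, {\bf (H2)} and \eqref{seq}.
\begin{itemize}
\item[\rm(i)] If $0<\omega<\infty$, then $\lambda_p(\mu^n,\omega^n)\to\lambda_p(\mu,\omega)$.
\item[\rm(ii)] If $\omega=\infty$, then $\lambda_p(\mu^n,\omega^n)\to\lambda_p(\EE L_{\mu,\rho})$.
\item[\rm(iii)] If $\omega=0$, then
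\begin{equation}\label{bounds}
V_*(\mu,\theta)\le\liminf_{n\to\infty}\lambda_p(\mu^n,\omega^n)\le\limsup_{n\to\infty}\lambda_p(\mu^n,\omega^n)\le V^*(\mu,\theta).
\end{equation}
Moreover, every number in $[V_*(\mu,\theta),V^*(\mu,\theta)]$ is the limit of $\lambda_p$ along some sequence having the same limits \eqref{seq}.
\end{itemize}
\end{theorem}

The next theorem shows that the interval in (iii) is a single point in the main cases, but not always.

\begin{theorem}\label{T3}
\begin{itemize}
\item[\rm(i)] $V_*(\mu,\theta)=V^*(\mu,\theta)$ in each of the following cases: {\rm(a)} all $\theta_i$ are finite; {\rm(b)} the environment is periodic; {\rm(c)} $A(x,h)$ is irreducible for all $(x,h)$.
\item[\rm(ii)] There is a model of the form \eqref{two}, with $\kappa_1=\kappa_2=1$ and smooth quasi-periodic coefficients, for which $V_*<V^*$ at $\mu=0$, $\theta=(\infty,\infty)$.
\end{itemize}
\end{theorem}

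In particular, in a periodic environment $\lambda_p$ converges along every sequence satisfying \eqref{seq}. For irreducible matrices the answer simplifies. Let $\Lambda(x,h)$ be the maximal eigenvalue of $A(x,h)$, and put
\[
\Lambda_-=\max_{x\in D}\EE\Lambda(x,\cdot),\qquad\Lambda_+=\EE\max_{x\in D}\Lambda(x,\cdot).
\]

\begin{theorem}\label{T4}
Suppose that $A(x,h)$ is irreducible for all $(x,h)$.
\begin{itemize}
\item[\rm(i)] If $\mu\neq0$, then $V(\mu,\theta)=\EE\lambda_p(L_\mu(\cdot))$.
\item[\rm(ii)] $V(0,\theta)$ is nonincreasing in $\theta$. It equals $\Lambda_+$ if $\min_i\theta_i=0$ and $\Lambda_-$ if $\min_i\theta_i=\infty$. If all kernels are positive, it depends on $\theta$ only through $\min_i\theta_i$.
\item[\rm(iii)] Suppose that each kernel is symmetric or independent of $h$. Then $\lambda_p$ extends continuously to $[0,\infty]^{l+1}\setminus\{0\}$, and its limit points at the origin form the interval $[\Lambda_-,\Lambda_+]$.
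\end{itemize}
\end{theorem}

The ratios $\rho_i$ cannot be omitted from \eqref{seq}.

\begin{example}
Let $l=1$, $\Omega=(0,1)$, $H=\RR/\ZZ$, $a_{11}=\cos2\pi(x-h)$ and $\kappa_1=1+\frac12\cos2\pi(y-h)$. By \eqref{dens} below, $p_1^\rho(y,h)=1+\frac12\int_0^\infty e^{-\sigma}\cos2\pi(y-h-\sigma/\rho)\,d\sigma$ for $\rho>0$. Hence the limit for $\mu=\omega=\infty$ is $\frac14(1+4\pi^2/\rho^2)^{-1}$.
\end{example}

\subsubsection{Application to the two-stage model}

When $H$ is a point, Theorem \ref{T2}(i) gives the limit $\lambda_p(L_\mu)$. This is the number evaluated for \eqref{two} in \cite[Theorems 2.2--2.5]{OSUU}. In a fluctuating environment with symmetric kernels and fixed $\omega$, the limit as $\mu_1\to0$ and $\mu_2\to\infty$, for example, is the growth rate of
\[
\partial_tu_1=\mathsf ru_2-(\mathsf a+\mathsf s)u_1,\qquad u_2'(t)=\frac1{|\Omega|}\int_\Omega(\mathsf su_1-\mathsf eu_2)dx.
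\]
If $\mathsf r$, $\mathsf s$ and the kernels are positive, Theorem \ref{T4}(ii) shows that only the more mobile stage matters as $(\mu,\omega)\to0$. This changes when reproduction and maturation occur in different places.

\begin{example}
Let $H=\RR/\ZZ$ and $\kappa_1=\kappa_2=1$. Let $\mathsf r=\mathsf r(x)$ and $\mathsf s=\mathsf s(x)\le1$ be nonzero functions with $\mathsf r\mathsf s\equiv0$, and let $\mathsf a+\mathsf s=2-\sin2\pi h$ and $\mathsf e=2+\sin2\pi h$. If $\mu=0$ and $\omega=0$ in \eqref{seq}, then
\[
\lambda_p(\mu^n,\omega^n)\to-2+\max\Big\{0,\frac2\pi-\theta_1-\theta_2\Big\}.
\]
Indeed, $g((x,i),h)=a_{ii}(x,h)$. Staying adult has mean payoff $-2$. Compared with this, an interval spent as a juvenile gains at most $2/\pi$, with equality for a half-period on which the sine is positive. Between consecutive stage changes one move is necessary and sufficient. Thus each life cycle costs $\theta_1+\theta_2$.
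\end{example}

\section{Preliminaries}\label{S3}

The letters $c,C$ denote positive constants that may change from line to line. All our generators become positive operators after a multiple of the identity is added. Hence their evolution operators are positive and increase with the generator.

\begin{lemma}\label{king}
Let $\omega>0$, and let $Y(s,t;h)=Y(0,t-s;h\cdot\omega s)$ be Borel in $h$, with $|Y(s,t)|\le C(t-s)$. If $Y$ is subadditive (superadditive), then $Y(0,t)/t$ converges a.e.\ and in mean to the infimum (supremum) $y$ of $\EE Y(0,t)/t$ over $t>0$. In the superadditive case, for a.e.\ $h$,
\begin{equation}\label{unif}
Y(s,t)\le y(t-s)+o(T)\quad\text{uniformly for }0\le s\le t\le T,\text{ as }T\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is Kingman's theorem \cite{Ki}. The second follows from $Y(s,t)\le Y(0,t)-Y(0,s)$.
\end{proof}

\begin{lemma}\label{avg}
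Let $B(h)$ be bounded operators on a Banach space, norm continuous in $h$. For a.e.\ $h$ and every $t>0$, the evolution operator $U(t,0)$ of $u'=B(h\cdot\omega t)u$ tends in norm to $e^{t\EE B}$ as $\omega\to\infty$.
\end{lemma}

\begin{proof}
Since $B$ is a uniform limit of simple functions, Birkhoff's theorem applies to it. So for a.e.\ $h$, $I(r):=\int_0^r(B(h\cdot\omega r')-\EE B)dr'\to0$ uniformly on bounded intervals. Now integrate by parts in $U(t,0)-e^{t\EE B}=\int_0^te^{(t-r)\EE B}I'(r)U(r,0)dr$.
\end{proof}

By {\bf (H1)} there are $c_0,\delta_0>0$ such that $\kappa_i\ge c_0$ when $|x-y|<\delta_0$. Since $D$ is compact and connected, there is $n_0\ge2$ such that any two points of $D$ are joined by a chain in $D$ of $n_0$ steps shorter than $\delta_0/3$. In particular, if $\theta_i<\infty$, any two states of stage $i$ are joined by $n_0$ moves at any instant.

\begin{lemma}\label{mix}
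The following hold, with constants independent of $\rho\in[0,\infty]$ and $h$.
\begin{itemize}
\item[\rm(i)] For each $\sigma_0>0$ there is $c>0$ such that $Q_i^\rho(\sigma;h)v\ge c\int_\Omega v$ for $\sigma\ge\sigma_0$ and $v\ge0$.
\item[\rm(ii)] $\|Q_i^\rho(\sigma;h)-\pi_i^\rho(h)\|\le Ce^{-\beta\sigma}$ for some $\beta>0$, and each $p_i^\rho$ is continuous on $D\times H$.
\item[\rm(iii)] If $\rho^n\to\rho$, then $\|\pi_i^{\rho^n}(h)-\pi_i^\rho(h)\|\to0$, uniformly in $h$ if $\rho>0$ and for a.e.\ $h$ if $\rho=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J_0$ be the integral operator with kernel $c_0\one_{|x-y|<\delta_0}$. Balls of radius $\delta_0/3$ centred in $D$ meet $\Omega$ in sets whose measures have a positive lower bound. Hence so does the kernel of $J_0^{n_0}$. Since $Q_i^\rho(\sigma_0;h)\ge e^{-C\sigma_0}e^{\sigma_0J_0}$ and constants are preserved, (i) follows.

By (i), the oscillation of a solution shrinks by a fixed factor in each unit of time. Its supremum decreases and its infimum increases. This gives a limit $\pi_i^\rho(h)$, which is positive and preserves constants, and the estimate in (ii). For fixed $\sigma$, $Q_i^\rho(\sigma;h)$ is continuous on $(0,\infty]\times H$. By Lemma \ref{avg}, it tends to $Q_i^0(\sigma)$ for a.e.\ $h$ as $\rho\to0$. The uniform estimate then gives (iii) and the continuity of $\pi_i^\rho$ in $h$.

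Finally, let $\rho>0$ and $h_\sigma=h\cdot(\sigma/\rho)$. Apply Duhamel's formula about the multiplication operator $-K_i$ and let the final time tend to infinity. This shows that $\pi_i^\rho(h)$ has the density
\begin{equation}\label{dens}
p_i^\rho(y,h)=\int_0^\infty e^{-\int_0^\sigma K_i(y,h_{\sigma'})d\sigma'}\,\pi_i^\rho(h_\sigma)\big[\kappa_i(\cdot,y,h_\sigma)\big]d\sigma,
\end{equation}
which is continuous because $\min K_i>0$. For $\rho=0$ use the kernel $\EE\kappa_i$.
\end{proof}

For finite $\mu_i$, let $P_i(t,s)$ be the evolution operator of $v'=\mu_i\cK_i(h\cdot\omega t)v$. If $\mu_i>0$, it equals $Q_i^{\mu_i/\omega}(\mu_i(t-s);h\cdot\omega s)$. For $i\in F$ let $P_i$ be the identity. By comparison, $U=U^{\mu,\omega}$ satisfies
\begin{equation}\label{basic}
\|U(t,s)\|\le e^{\alpha(t-s)},\qquad (U(t,s)u)_i\ge e^{-\alpha(t-s)}P_i(t,s)u_i\quad(u\ge0).
\end{equation}

\begin{lemma}\label{finite}
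Let $\mu^n\in[0,\infty)^l$ tend to $\mu$, let $\omega^n\in(0,\infty)$ tend to $\omega$, and let $\mu_i^n/\omega^n\to\rho_i$ for $i\in F$. Put $U^n=U^{\mu^n,\omega^n}$. The following hold in the norm of operators from $X_F$ to $X$.
\begin{itemize}
\item[\rm(i)] If $\omega<\infty$, then $U^n(t,0;h)\to U^{\mu,\omega}(t,0;h)$ uniformly for $h\in H$ and bounded $t\ge0$. In particular, if $\omega=0$, then for each $T$,
\begin{equation}\label{freeze}
\sup_{h,\ 0\le t-s\le T}\big\|U^n(t,s;h)-e^{(t-s)L_\mu(h\cdot\omega^ns)}\big\|\to0.
\end{equation}
\item[\rm(ii)] If $\omega=\infty$, then $\EE\|U^n(t,0)-e^{t\EE L_{\mu,\rho}}\|\to0$ for each $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L^n$ be the operator \eqref{red} with rates $\mu_i^n$ for $i\notin F$, and with rate $\infty$ and ratio $\rho_i^n=\mu_i^n/\omega^n$ for $i\in F$. Take $f\in X_F$ with $\|f\|\le1$. Put $u(t)=U^n(t,0)f$, and let $\bar u$ solve $\bar u'=L^n(h\cdot\omega^nt)\bar u$ with $\bar u(0)=f$. Then $\|\bar u(t)\|\le e^{\alpha t}$, and
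\[
u_i(t)=P_i^n(t,0)f_i+\int_0^tP_i^n(t,r)\big(A(\cdot,h\cdot\omega^nr)u(r)\big)_i\,dr.
\]
The function $\bar u$ satisfies the same equations, except that for $i\in F$ the operator $P_i^n(t,r)$ under the integral is replaced by $\pi_i^{\rho_i^n}(h\cdot\omega^nr)$. These two operators differ by at most $Ce^{-\beta\mu_i^n(t-r)}$. As $\|P_i^n\|=1$, Gronwall's inequality gives $\|u(t)-\bar u(t)\|\le C_T\sum_{i\in F}1/\mu_i^n$ for $t\le T$.

Next, the evolution operators of $L^n(h\cdot\omega^nt)$ and $L_{\mu,\rho}(h\cdot\omega^nt)$ differ on $[0,T]$ by at most
\[
C_T\int_0^T\|(L^n-L_{\mu,\rho})(h\cdot\omega^nr)\|\,dr.
\]
If $\omega<\infty$, then $\rho_i=\infty$ on $F$, and this tends to zero uniformly by Lemma \ref{mix}(iii). Uniform continuity of $L_\mu$ and of the flow gives (i). If $\omega=\infty$, its expectation tends to zero by invariance of $\PP$ and dominated convergence. Lemma \ref{avg} then gives (ii).
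\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}(i), (ii)}\label{S4}

Given a partition $Z,G,F$ of the stages, consider generators on $X_F$ of the form
\begin{equation}\label{class}
(L(t)u)_i(x)=\begin{cases}\sum_jb_{ij}(x,t)u_j(x)+\int_\Omega k_i(x,y,t)u_i(y)dy,&i\notin F,\\[1mm]\sum_j\int_\Omega b_{ij}(y,t)u_j(y)dy,&i\in F.\end{cases}
\end{equation}
The coefficients are continuous and bounded in modulus by some $b_*$. We require $b_{ij}\ge0$ for $i\ne j$, $k_i\ge0$, and $k_i=0$ for $i\in Z$. The operators \eqref{red} and their averages have this form. Let $U$ be the evolution operator of \eqref{class}, and let $\Phi(x;t,s)$ be that of the matrix $B(x,t)=(b_{ij}(x,t))_{i,j\notin F}$. Put
\[
R_i(t,s)=\int_\Omega(U(t,s)e_i)_i\,dx.
\]
Since a point has measure zero,
\begin{equation}\label{point}
m_z(U(t,s))=\Phi_{ii}(x;t,s)\quad\text{for }z=(x,i),\ i\in Z.
\end{equation}
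The next lemma bounds $U$ in terms of the return quantities $R_i$ and $\Phi_{ii}$.

\begin{lemma}\label{loop}
Let $T>0$ and $q\ge1$. Let $w(t)\in X$, $0\le t\le T$, be bounded above and below by positive constants. Suppose that for $0\le s\le t\le T$ and $x\in D$:
\begin{itemize}
\item[\rm(a)] $w_i(\cdot,t)$ is constant for $i\notin Z$;
\item[\rm(b)] $w_j(x,t)\le w_i(x,t)$ whenever $i\ne j$ and $b_{ij}(x,t)>0$;
\item[\rm(c)] $R_i(t,s)w_i(s)\le qw_i(t)$ for $i\notin Z$, and $\Phi_{ii}(x;t,s)w_i(x,s)\le qw_i(x,t)$ for $i\notin F$.
\end{itemize}
Then $U(T,0)w(0)\le\big(Cq(1+T)\big)^Nw(T)$, where $N=2^{2l+1}$ and $C$ depends only on $l$, $b_*$ and $|\Omega|$.
\end{lemma}

\begin{proof}
For a family $Y(t,s)$ of positive operators, let $[Y]$ be the least constant such that $Y(t,s)w(s)\le[Y]w(t)$ for all $0\le s\le t\le T$. We delete, one at a time, first the integral terms $k_i$ with $i\in G$, then the stages in $F$, and then the other stages. Each deletion decreases $U$ and $\Phi$, extended by zero on deleted stages. So (a)--(c) persist for the remaining stages. Let $U$ and $\tilde U$ be the evolution operators before and after one deletion. We claim that
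\begin{equation}\label{rec}
1+[U]\le Cq(1+T)^2\big(1+[\tilde U]\big)^2.
\end{equation}
The zero operator is reached after at most $2l$ deletions, so \eqref{rec} implies the lemma.

\smallskip
\noindent{\bf Case 1.} We delete $J(t)u=e_i\int_\Omega k_i(\cdot,y,t)u_i(y)dy$. By (a), $J(t)w(t)\le Cw_i(t)e_i\le Cw(t)$. Hence, by (c),
\[
J(r')U(r',r)J(r)w(r)\le CR_i(r',r)w_i(r)e_i\le Cq\,w(r').
\]
Two applications of Duhamel's formula give
\begin{align*}
U(t,s)={}&\tilde U(t,s)+\int_s^t\tilde U(t,r)J(r)\tilde U(r,s)dr\\
&+\int_s^t\!\!\int_s^{r'}\tilde U(t,r')J(r')U(r',r)J(r)\tilde U(r,s)\,dr\,dr'.
\end{align*}
Thus $[U]\le[\tilde U]+C(T+qT^2)[\tilde U]^2$.

\smallskip
\noindent{\bf Case 2.} We delete stage $i$. Let $\Pi$ be multiplication by $e_i$, and let $\Pi'$ be the projection on the other remaining stages. Then $\tilde U$ is generated by $\Pi'L\Pi'$, with $\tilde U(s,s)=\Pi'$. By (a) and (b), both $\Pi L(t)\Pi'w(t)$ and $\Pi'L(t)\Pi w(t)$ are at most $Cw(t)$.

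Also $[\Pi U\Pi]\le Cq$ by (c). Indeed, if $i\in F$, then $\Pi U\Pi$ acts on stage $i$ as multiplication by $R_i/|\Omega|$. If $i\notin F$, no integral terms remain at this point, and it acts as multiplication by $\Phi_{ii}$. Duhamel's formula gives
\begin{align*}
\Pi U(t,s)\Pi'&=\int_s^t\Pi U(t,r)\Pi\;\Pi L(r)\Pi'\;\tilde U(r,s)dr,\\
\Pi'U(t,s)&=\tilde U(t,s)+\int_s^t\tilde U(t,r)\;\Pi'L(r)\Pi\;\Pi U(r,s)dr.
\end{align*}
The first identity yields $[\Pi U]\le Cq(1+CT[\tilde U])$. The second then yields $[U]\le[\tilde U]+Cq(1+CT[\tilde U])^2$. This proves \eqref{rec}.
\end{proof}

Now let $U$ be generated by $L_\mu(h\cdot\omega t)$ with $0<\omega<\infty$, or by one of the constant operators $L_\mu(h)$ and $\EE L_{\mu,\rho}$. In the constant cases we regard the environment as a point and omit expectations. Put
\[
\gamma_z=\sup_{t>0}t^{-1}\EE\ln m_z(U(t,0)).
\]

\begin{lemma}\label{return}
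Let $z=(x,i)$. If $i\notin Z$, then $R_i(t,s)\le Cm_z(U(t+1,s))$, with $C$ independent of $h,s,t$. If $i\notin F$, then $\EE\ln\Phi_{ii}(x;t,0)\le t\gamma_z$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{basic} on $[t,t+1]$, together with Lemma \ref{mix}(i) when $i\in G$. For $\EE L_{\mu,\rho}$, inequality \eqref{basic} holds with the averaged kernels, so the same argument applies.

For $i\in Z$ the second assertion follows from \eqref{point}. Let $i\in G$, and let $O$ be a neighbourhood of $x$ in $D$. The process $Y(s,t)=\inf_{x'\in O}\ln\Phi_{ii}(x';t,s)$ is superadditive, and
\[
|O\cap\Omega|\,e^{Y(0,t)}\le R_i(t,0)\le Cm_z(U(t+1,0)).
\]
By Lemma \ref{king}, $\EE Y(0,t)\le t\gamma_z$ for all $t$. Now shrink $O$ to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\gamma=\sup_z\gamma_z$. In all three cases $\lambda_p$ is the exponential growth rate of $\|U(t,0)\|$, so $\gamma\le\lambda_p$ by Lemma \ref{king}. Fix $\varepsilon>0$. We show that, for a.e.\ $h$, uniformly in $x\in D$ and $0\le s\le t\le T$,
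\begin{equation}\label{loops}
R_i(t,s)\le e^{(\gamma+\varepsilon)(t-s)+o(T)}\ \ (i\notin Z),\qquad\Phi_{ii}(x;t,s)\le e^{(\gamma+\varepsilon)(t-s)+o(T)}\ \ (i\notin F).
\end{equation}
Lemma \ref{loop} with $w(t)=e^{(\gamma+\varepsilon)t}\one$ and $q=e^{o(T)}$ then gives $\lambda_p\le\gamma+\varepsilon$, as required.

The first bound in \eqref{loops} follows from Lemma \ref{return} and \eqref{unif}. For each fixed $x$, the same two facts give $\Phi_{ii}(x;t,s)\le e^{\gamma(t-s)+o(T)}$ a.e. Apply Lemma \ref{loop} to the matrix equation $u'=B(x,t)u$, with all stages placed in $Z$ and $w=e^{\gamma t}\one$. It shows that the growth rate of $\|\Phi(x;t,0)\|$ is at most $\gamma$.

This growth rate is an infimum as in \eqref{lp}, so it is upper semicontinuous in the coefficients. Hence it stays below $\gamma+\varepsilon$ when a small $\eta>0$ is added to every entry of $B(x,\cdot)$. The enlarged matrix dominates $B(x',\cdot)$, for all $h$, when $x'$ lies in some neighbourhood of $x$. Apply \eqref{unif} to the logarithms of the diagonal entries of its evolution operator. This gives the second bound in \eqref{loops} uniformly on that neighbourhood. Finitely many such neighbourhoods cover $D$.
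\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i), (ii)}]
Let the sets $E_z$ be those determined by the limit $\mu$. For all $z$ and $t>0$, Lemma \ref{king} gives
\[
\frac1t\EE\ln m_z(U^n(t,0))\le\lambda_p(\mu^n,\omega^n)\le\frac1t\EE\ln\|U^n(t,0)\one\|.
\]
By \eqref{basic}, both arguments of the logarithm lie in $[e^{-Ct},e^{\alpha t}]$, with $C$ independent of $n$. Here we use that $P_i^n$ preserves constants and that $\mu_i^n$ is bounded for $i\in Z$. Both $\one_{E_z}$ and $\one$ belong to $X_F$. Hence, by Lemma \ref{finite}, the two outer terms converge to the corresponding terms for the limit system. Take the supremum over $z,t$ on the left and the infimum over $t$ on the right. By Theorem \ref{T1} and \eqref{lp}, both equal the asserted limit.
\end{proof}

\begin{remark}
Our results also cover the mass-conserving dispersal $\int_\Omega[\kappa_i(x,y,h)v(y)-\kappa_i(y,x,h)v(x)]dy$ used in \cite{Z}. For fixed positive rates such a system has the form \eqref{model}, with modified $a_{ii}$. Theorem \ref{T1} and Lemma \ref{return} give $\lambda_p=\max_i\lim_{t\to\infty}t^{-1}\EE\ln R_i(t,0)$. This expression is unchanged on passing to the $L^2$ adjoint. The adjoint system is \eqref{model} with kernels $\kappa_i(y,x,h)$, matrix $A^{\mathsf T}$ and the reversed flow.
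\end{remark}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S5}

Put $\psi_t(z,h)=m_z(e^{tL_\mu(h)})$. By \eqref{basic} and \eqref{point}, $\psi_t$ is continuous on $S\times H$ with values in $[e^{-\alpha t},e^{\alpha t}]$. It is supermultiplicative in $t$. Thus $g$ is lower semicontinuous, $|g|\le\alpha$, and $t^{-1}\ln\psi_t\to g$ pointwise as $t\to\infty$.

The conditions on the steps of an itinerary are open. By Fatou's lemma, $W^\theta$ and $W_z^\theta$ are therefore lower semicontinuous in $h$. They lie in $[-\alpha\tau,\alpha\tau]$. Splitting itineraries shows that $W^\theta$ is subadditive, and joining them shows that $W_z^\theta$ is superadditive. By Lemma \ref{king}, the extrema over $\tau$ in \eqref{V} are limits as $\tau\to\infty$. In particular $V_*\le V^*$.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Fix $x_0\in D$. We cut an itinerary on $[0,\tau]$ into pieces as follows. Let $i$ be its first stage. If $\theta_i<\infty$, cut at the end of the last visit to stage $i$. If $\theta_i=\infty$, cut at the end of the last visit to stage $i$ that precedes every visit to a stage of finite cost. Discard the stage change that follows, and repeat with the remainder.

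There are at most $l$ pieces of the first kind, and at most $l$ consecutive pieces of the second kind. A piece of the second kind contains no move, so it starts and ends at the same state. A piece of the first kind starts and ends at $(x_0,i)$ after $2n_0$ moves are added. Hence the payoff is at most
\begin{equation}\label{cut}
C+\sum_{\nu=0}^{k-1}W^\theta_{z_\nu}(\sigma_{\nu+1}-\sigma_\nu;h\cdot\sigma_\nu),\qquad0=\sigma_0\le\dots\le\sigma_k=\tau,\quad k\le l(l+2),
\end{equation}
for some states $z_\nu$, with $C$ independent of $\tau$ and of the itinerary.

In case (a), the $z_\nu$ belong to the finite set $\{x_0\}\times\{1,\dots,l\}$. By \eqref{unif}, $W^\theta(\tau)\le V_*\tau+o(\tau)$ a.e. So $V^*\le V_*$.

In case (b), we may wait at $z$ before and after an itinerary, for a total time $1$, to match any initial phase. This gives $W_z^\theta(\sigma+1;h')\ge W_z^\theta(\sigma;h)-\alpha$ for all $h,h'$. Averaging over $h'$ yields $W_z^\theta(\sigma;h)\le V_*(\sigma+1)+\alpha$ for all $z,\sigma,h$. By \eqref{cut}, $W^\theta(\tau)\le V_*\tau+C$.

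In case (c), any two stages are joined by stage changes at every place and instant. If some $\theta_i$ is finite, any two states are therefore joined instantly at bounded cost, and $W^\theta\le W_z^\theta+C$. If all $\theta_i$ are infinite, then $\mu=0$, $g((x,i),h)=\Lambda(x,h)$, and no move is allowed. Thus
\[
W^\theta_{(x,i)}(\tau;h)=\int_0^\tau\Lambda(x,h\cdot\sigma)d\sigma,\qquad W^\theta=\max_xW^\theta_{(x,i)}.
\]
By Birkhoff's theorem and the uniform continuity of $\Lambda$, both values equal $\Lambda_-$.

\smallskip
(ii) Let $\Omega=(0,1)$, and let $H=\RR^2/\ZZ^2$ with $h\cdot\tau=h+(\tau,\sqrt2\,\tau)$ and Lebesgue measure. Let $O\subset H$ be a union of open discs centred at the points of a countable dense subset of $\{h_1=0\}\cup\{h_1=1/2\}$. Choose the radii so small that
\[
O'=\{h: h\cdot\sigma\in O\text{ for some }\sigma\in[0,1]\}
\]
has measure at most $1/10$. Take a smooth $f:H\to[0,1]$ with $\{f>0\}=O$, and set
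\[
\mathsf r=\mathsf s=f(h_1,h_2+x),\qquad\mathsf a+\mathsf s=2-\sin2\pi h_1,\qquad\mathsf e=2+\sin2\pi h_1.
\]
All four coefficients are nonnegative. For $\mu=0$ we have $a_{ii}(x,h)\le g((x,i),h)\le0$, because the row sums of $A$ are nonpositive. For $\theta=(\infty,\infty)$ every itinerary stays at one position.

Fix $h$ and $\tau$. There are finitely many $\sigma\in[0,\tau]$ at which $\sin2\pi(h_1+\sigma)=0$. For each of them, the set of $x$ with $h\cdot\sigma+(0,x)\in O$ is open and dense in $D$. Choose $x$ in all these sets. At this position an itinerary can be juvenile when the sine is positive and adult when it is negative. Hence $V^*\ge-2+2/\pi$.

Now fix $z=(x,i)$ instead, and let $k\ge0$ be an integer. If $h\cdot k+(0,x)\notin O'$, then $A(x,h\cdot\sigma)$ is diagonal for $\sigma\in[k,k+1]$. No stage change is possible there, and this interval contributes exactly $-2$ to the payoff. Any other unit interval contributes at most $0$. So $\EE W_z^\theta(k)\le-\frac95k$, and $V_*\le-\frac95<-2+\frac2\pi$.
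\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that some $\theta_i=0$, as is the case when $\mu\ne0$. Then any two states are joined instantly at no cost. By Theorem \ref{T1}, $\bar g(h):=\sup_zg(z,h)=\lambda_p(L_\mu(h))$.

Let $\chi$ be continuous on $[0,\tau]$, with $\chi(\sigma)<\bar g(h\cdot\sigma)$. By lower semicontinuity and compactness, $[0,\tau]$ splits into finitely many intervals, on each of which $g(z,h\cdot\sigma)>\chi(\sigma)$ for a single state $z$. So $W^\theta(\tau)\ge\int_0^\tau\chi$. The bounded lower semicontinuous function $\bar g(h\cdot\sigma)$ is an increasing limit of such functions $\chi$. Hence $W^\theta(\tau)=\int_0^\tau\bar g(h\cdot\sigma)d\sigma$ and $V=\EE\bar g$. This proves (i) and gives the value $\Lambda_+$ in (ii).

The value $\Lambda_-$ was found in the preceding proof, and monotonicity is clear. If the kernels are positive, every move can be made in the cheapest stage. This completes (ii).

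For (iii) we use Theorem \ref{T2}, whose proof does not rely on the present theorem. Here $L_{\mu,\rho}$ is independent of $\rho$. With (i), this shows that the limit along \eqref{seq} depends only on $(\mu,\omega)$ when $(\mu,\omega)\ne0$. So $\lambda_p$ has a limit at every such point, and these limits form a continuous extension. By (ii), the limit points at the origin lie in $[\Lambda_-,\Lambda_+]$ and include both endpoints. Since $\lambda_p$ is continuous on each connected set $(0,\delta)^{l+1}$, they fill the interval.
\end{proof}

\section{Proof of Theorem \ref{T2}(iii)}\label{S6}

In this section $\omega^n\to0$, $\mu^n\to\mu$ and $U^n=U^{\mu^n,\omega^n}$. The sets $Z,G,F$ and the function $g$ are those of the limit $\mu$.

\begin{lemma}\label{lower}
Under \eqref{seq} with $\omega=0$, $\liminf_n\lambda_p(\mu^n,\omega^n)\ge V_*(\mu,\theta)$.
\end{lemma}

\begin{proof}
Let $D_\delta(x)$ be the open ball in $D$ of centre $x$ and radius $\delta$. For $z=(x,i)$ put $E_z^\delta=D_\delta(x)\times\{i\}$ if $i\in Z$, and $E_z^\delta=D\times\{i\}$ otherwise. Write $\varphi_z=\one_{E_z^\delta}\in X_F$ and $m_z^\delta=m_{E_z^\delta}$. By \eqref{basic},
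\begin{equation}\label{wait}
U^n(t,s)\varphi_z\ge e^{-C(t-s)}\varphi_z,
\end{equation}
with $C$ independent of $n,\delta,h$. We show that for every $z$, $\tau>0$ and $h$,
\begin{equation}\label{claim}
\liminf_{\delta\to0}\,\liminf_{n\to\infty}\,\omega^n\ln m_z^\delta\big(U^n(\tau/\omega^n,0;h)\big)\ge W_z^\theta(\tau;h).
\end{equation}
By Lemma \ref{king}, $\tau\lambda_p(\mu^n,\omega^n)$ is at least the expectation of the expression under the limits. That expression is at least $-C\tau$. Hence \eqref{claim} and two applications of Fatou's lemma prove the lemma.

Fix an itinerary from $z$ to $z$. After an arbitrarily small change of its times and payoff, we may assume $\tau_0<\tau_1<\dots<\tau_{k+1}$. Put $t_\nu=\tau_\nu/\omega^n$.

\smallskip
\noindent{\bf Step 1.} We claim that for small $\delta$ and large $n$,
\begin{equation}\label{step}
U^n(t_\nu+2,t_\nu)\varphi_{z_{\nu-1}}\ge c\,\zeta_\nu^n\,\varphi_{z_\nu},
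\end{equation}
with $c$ independent of $n$. Here $\zeta_\nu^n=\mu_i^n$ for a move in a stage $i\in Z$, and $\zeta_\nu^n=1$ otherwise. In all cases $-\omega^n\ln\zeta_\nu^n$ tends to the cost of the step.

Let $u(t)=U^n(t,t_\nu)\varphi_{z_{\nu-1}}$ for $t_\nu\le t\le t_\nu+2$. For a move in a stage $i\notin Z$, \eqref{step} is \eqref{wait}. For a move $(y,i)\to(x,i)$ with $i\in Z$, we have $u_i\ge c$ on $D_\delta(y)$. Hence $\partial_tu_i\ge-Cu_i+c\mu_i^n$ on $D_\delta(x)$, and \eqref{step} follows. For a stage change $(x,j)\to(x,i)$, we have $a_{ij}u_j\ge c$ on $D_\delta(x)$, so
\[
u_i(t_\nu+2)\ge c\int_{t_\nu}^{t_\nu+1}P_i^n(t_\nu+2,r)\one_{D_\delta(x)}\,dr.
\]
If $i\in Z$, this is at least $c$ on $D_\delta(x)$, since $\mu_i^n$ is bounded. If $i\notin Z$, it is at least $c$ on $D$ by Lemma \ref{mix}(i), since $\mu_i^n$ is bounded away from zero.

\smallskip
\noindent{\bf Step 2.} Fix $T\ge1$. For all $h'$ we have $m_{z_\nu}^\delta(e^{TL_\mu(h')})\ge\inf\{\psi_T(z',h'):z'\in E_{z_\nu}^\delta\}$. The function $\psi_T$ is positive and uniformly continuous. Thus \eqref{freeze} gives, for small $\delta$, large $n$ and all $s$,
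\[
m_{z_\nu}^\delta(U^n(s+T,s))\ge e^{-1}\psi_T(z_\nu,h\cdot\omega^ns).
\]
Divide each interval $[t_\nu+2,t_{\nu+1}]$ into blocks of length $T$ and a shorter remainder. Use \eqref{wait} on the remainders and on $[0,2]$. Multiply all these estimates and \eqref{step}, take logarithms, and pass to the limit in the resulting Riemann sums. The left side of \eqref{claim} is then at least
\[
\sum_{\nu=0}^k\int_{\tau_\nu}^{\tau_{\nu+1}}\frac{\ln\psi_T(z_\nu,h\cdot\sigma)-1}T\,d\sigma-\text{(total cost)}.
\]
As $T\to\infty$, this tends to the payoff by dominated convergence. This proves \eqref{claim}.
\end{proof}

For the upper bound we show that the exponential of the optimal payoff is almost a supersolution. Let $W^\vartheta(E,z;\tau)$ be the supremum of the payoffs, for the costs $\vartheta$, of the itineraries on $[0,\tau]$ that start in $E$ and end at $z$. It is $-\infty$ if there are none.

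\begin{lemma}\label{upper}
Let $\mu^n\in[0,\infty)^l$, and let $\vartheta\in[0,\infty]^l$ vanish outside $Z$. Suppose that for each $i\in Z$, either $\mu_i^n=0$ for all $n$, or $\vartheta_i<\infty$ and $\mu_i^ne^{\vartheta_i/\omega^n}\to0$. Then for each $\eta>0$ there is $n_1$ such that
\[
\omega^n\ln\big(U^n(\tau/\omega^n,0)\one_E\big)(z)\le W^\vartheta(E,z;\tau)+\eta\tau
\]
for all $n\ge n_1$, $h\in H$, $\tau\ge1$, $z\in S$ and Borel sets $E\subset S$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $M>0$. Let $v(z,\tau)$ be the supremum of the payoffs of all itineraries on $[0,\tau]$ that end at $z$, with $M$ subtracted for those that start outside $E$. Then $-M-\alpha\tau\le v\le\alpha\tau$.

The function $v(\cdot,\tau)$ is Borel. Indeed, the supremum over itineraries containing a move is lower semicontinuous, since the position after the last move can be perturbed. The supremum over itineraries without moves that start in stage $j$ is a lower semicontinuous function of $x$ minus $M\one_{S\setminus E}(x,j)$.

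Put $w(z,t)=\exp\big(v(z,\omega^nt)/\omega^n\big)$, so that $w(0)\ge\one_E$. Extending an itinerary by a wait, a stage change or a move gives
\begin{align}
w(z,t)&\ge w(z,s)\exp\textstyle\int_s^tg(z,h\cdot\omega^nr)dr&&\text{if }s\le t,\label{w1}\\
w_i(x,t)&\ge w_j(x,t)&&\text{if }a_{ij}(x,h\cdot\omega^nt)>0,\label{w2}\\
w_i(x,t)&\ge e^{-\vartheta_i/\omega^n}w_i(y,t)&&\text{if }\kappa_i(x,y,h\cdot\omega^nt)>0.\label{w3}
\end{align}
By \eqref{w3}, $w_i(\cdot,t)$ is constant for $i\notin Z$.

\smallskip
\noindent{\bf Step 2.} Fix $T\ge1$ and $0\le s\le t\le s+T$. Write $L_\mu(h\cdot\omega^nr)$ in the form \eqref{class}. Let $L^-$ be the constant operator whose coefficients $b_{ij}^-,k_i^-$ are the pointwise minima of these coefficients over $r\in[s,t]$. We apply Lemma \ref{loop} to $L^-$ and $w$ on $[s,t]$.

Condition (a) was just checked. If $i\ne j$ and $b_{ij}^-(x)>0$, then $a_{ij}(x,h\cdot\omega^nr)>0$ for all $r\in[s,t]$. So (b) follows from \eqref{w2}. For (c), let $s\le r\le r'\le t$. For every $r''\in[s,t]$ we have $L^-\le L_\mu(h\cdot\omega^nr'')$. Lemma \ref{return}, applied to the latter constant operator, bounds both $R_i^-(r',r)$ (for $i\notin Z$) and $\Phi_{ii}^-(x;r',r)$ (for $i\notin F$) by
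\[
C\exp\big((r'-r)\,g((x,i),h\cdot\omega^nr'')\big).
\]
Take the infimum over $r''$ and use \eqref{w1}. This gives (c) with $q=C$. Therefore
\begin{equation}\label{frozenbound}
e^{(t-s)L^-}w(s)\le(C(1+T))^Nw(t),
\end{equation}
where $C$ depends only on $\mu$ and the data in \eqref{model}.

\smallskip
\noindent{\bf Step 3.} Let $\hat U^n$ be obtained from $U^n$ by replacing the rates $\mu_i^n$, $i\in Z$, by zero. By \eqref{freeze} and the uniform continuity of the coefficients, for all $n$ beyond a threshold independent of $h,s,t,E,M$,
\begin{equation}\label{close}
\|\hat U^n(t,s)-e^{(t-s)L^-}\|_{X_F\to X}\le e^{-\alpha T}.
\end{equation}
The values of $w$ may differ by exponentially large factors, so we truncate before using \eqref{close}. Expand $\hat U^n$ by iterating Duhamel's formula about the diagonal multiplication part of its generator. The remaining terms of the generator are the $a_{ij}$ with $i\ne j$ and the integral terms with $i\notin Z$. Consequently $(\hat U^n(t,s)f)(z)$ depends only on the values of $f$ at those states $z'$ from which an itinerary on $[\omega^ns,\omega^nt]$ leads to $z$ at no cost. At these states $w(z',s)\le e^{\alpha T}w(z,t)$, because $g\ge-\alpha$.

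Fix $z$ and put $f=\min\{w(s),e^{\alpha T}w(z,t)\}\in X_F$. By the preceding observation, \eqref{close} and \eqref{frozenbound},
\[
(\hat U^n(t,s)w(s))(z)=(\hat U^n(t,s)f)(z)\le(e^{(t-s)L^-}f)(z)+e^{-\alpha T}\|f\|\le\Gamma_Tw(z,t),
\]
where $\Gamma_T=1+(C(1+T))^N$.

\smallskip
\noindent{\bf Step 4.} The generator of $U^n$ is at most that of $\hat U^n$ plus
\[
J(t)u=\sum_{i\in Z}\mu_i^ne_i\int_\Omega\kappa_i(\cdot,y,h\cdot\omega^nt)u_i(y)dy.
\]
By \eqref{w3} and the hypothesis, $J(t)w(t)\le\varepsilon_nw(t)$, where $\varepsilon_n\to0$ is independent of $h,t,E,M$. Iterating Duhamel's formula, we obtain for large $n$ and $0\le t-s\le T$
\[
U^n(t,s)w(s)\le\Gamma_Te^{\Gamma_T\varepsilon_nT}w(t)\le2\Gamma_Tw(t).
\]
Applying this on consecutive blocks yields
\[
\omega^n\ln\big(U^n(\tau/\omega^n,0)\one_E\big)(z)\le v(z,\tau)+(\omega^n+\tau/T)\ln(2\Gamma_T).
\]
Since $\ln\Gamma_T=o(T)$, the last term is at most $\eta\tau$ for all $\tau\ge1$ if we choose first $T$ and then $n_1$ large. These choices do not depend on $M$. Finally, $v(z,\tau)\le\max\{W^\vartheta(E,z;\tau),\alpha\tau-M\}$, and we let $M\to\infty$.
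\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(iii)}]
Let $I=\{i:\theta_i=\infty\}$ and $0<\varepsilon<1/2$. For any costs, the suprema defining $W(\tau)$ and $W_z(\tau)$ may be restricted to itineraries of total cost at most $2\alpha\tau$, because waiting yields at least $-\alpha\tau$. It follows that
\begin{equation}\label{costs}
W^{(1-\varepsilon)\theta}(\tau)\le W^\theta(\tau)+4\alpha\varepsilon\tau,\qquad W_z^{(1-\varepsilon)\theta}(\tau)\le W_z^\theta(\tau)+4\alpha\varepsilon\tau.
\end{equation}
It also follows that replacing infinite costs by $2\alpha\tau+1$ does not change $W(\tau)$.

\smallskip
\noindent{\bf Step 1.} We prove \eqref{bounds}. The lower bound is Lemma \ref{lower}. Fix $\tau\ge1$. Put $\vartheta_i=(1-\varepsilon)\theta_i$ for $i\notin I$ and $\vartheta_i=2\alpha\tau+1$ for $i\in I$. For $i\in Z$, either $\vartheta_i=0$ or $\vartheta_i<\theta_i$, so $\mu_i^ne^{\vartheta_i/\omega^n}\to0$. Lemma \ref{upper} with $E=S$, together with \eqref{lp} and \eqref{costs}, gives
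\[
\limsup_{n\to\infty}\lambda_p(\mu^n,\omega^n)\le\frac{\EE W^\theta(\tau)}\tau+4\alpha\varepsilon.
\]
Let $\varepsilon\to0$ and $\tau\to\infty$.

\smallskip
It remains to show that every value in $[V_*,V^*]$ occurs. If $I$ is empty, this follows from Theorem \ref{T3}(i)(a). Otherwise, for $\xi\in(0,\infty]$, let $\lambda^n(\xi)$ be obtained from $\lambda_p(\mu^n,\omega^n)$ by replacing the rates $\mu_i^n$, $i\in I$, by $e^{-\xi/\omega^n}$. By Theorem \ref{T2}(i), $\lambda^n$ is continuous on $(0,\infty]$.

\smallskip
\noindent{\bf Step 2.} For finite $\xi$, let $\theta^\xi$ be $\theta$ with its infinite entries replaced by $\xi$. Lemma \ref{lower} and Theorem \ref{T3}(i)(a) give
\[
\liminf_{n\to\infty}\lambda^n(\xi)\ge V_*(\mu,\theta^\xi)=V^*(\mu,\theta^\xi)\ge V^*(\mu,\theta).
\]
Hence $\liminf_n\lambda^n(\xi_n)\ge V^*(\mu,\theta)$ if $\xi_n\to\infty$ slowly enough.

\smallskip
\noindent{\bf Step 3.} Now let $U^n$ denote the evolution operator for $\xi=\infty$. Its rates vanish exactly on $I$. In Theorem \ref{T1} for this system, the set attached to $z=(x,i)$ is $E=\{z\}$ if $i\in I$, and $E=D\times\{i\}$ if $i\notin I$. Lemma \ref{upper} applies with $\vartheta=(1-\varepsilon)\theta$. In both cases $W^\vartheta(E,z;\tau)\le W_z^\vartheta(\tau)+C$, since for $i\notin I$ we may prefix $n_0$ moves of finite cost. Also $m_E(U^n)\le(U^n\one_E)(z)$. By \eqref{costs}, for $n\ge n_1$, all $z$ and all $\tau\ge1$,
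\[
\frac{\omega^n}\tau\,\EE\ln m_E\big(U^n(\tau/\omega^n,0)\big)\le V_*(\mu,\theta)+4\alpha\varepsilon+\eta+\frac C\tau.
\]
As $\tau\to\infty$, the left side tends to its supremum over $\tau$, by Lemma \ref{king}. Theorem \ref{T1} then gives $\lambda^n(\infty)\le V_*+4\alpha\varepsilon+\eta$. Thus $\limsup_n\lambda^n(\infty)\le V_*$. By continuity there are finite $\xi_n'\ge\xi_n$ with $\limsup_n\lambda^n(\xi_n')\le V_*$.

\smallskip
\noindent{\bf Step 4.} Any choice of $\xi_n''\in[\xi_n,\xi_n']$ gives a sequence of positive rates with the same limits \eqref{seq}. By \eqref{bounds} and Steps 2 and 3, $\lambda^n(\xi_n)\to V^*$ and $\lambda^n(\xi_n')\to V_*$. By the intermediate value theorem, $\xi_n''$ can be chosen so that $\lambda^n(\xi_n'')$ tends to any prescribed number in $[V_*,V^*]$.
\end{proof}

\end{document}
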